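\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\bS}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\sub}{\mathrm{sub}}
\DeclareMathOperator{\Hom}{Hom}
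\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Opers and weight modules at the critical level]{Opers and weight modules of hook-type $W$-algebras at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutzig, Dai and Song determined the principal block of weight modules for the centerless subregular $W$-algebras of types $A$ and $B$ at the critical level. They asked for the remaining blocks, for modules with non-trivial action of the center, and for a description by degenerate supergroups.

We give such a description for every central character, and for all hook-type $W$-algebras of $\mathfrak{gl}_N$, $\mathfrak{so}_{2k+1}$ and $\mathfrak{sp}_{2k}$ with flavor group $H=GL_m$, $SO_{2m}$ and $Sp_{2m}$, respectively. A central character is a differential operator $\chi$ on the punctured disc, with arbitrary singularity. The $H[[t]]$-integrable modules with central character $\chi$ form the representation category of a supergroup. Its even part is $H$, and its odd part is built from the Laurent series solutions of $\chi$. In the orthogonal case a spin double cover appears exactly when the conductor of $\chi$ is odd. This yields all simple modules, their projective covers and their extensions.
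\end{abstract}

\maketitle

\section{Introduction}

Fix a complex reductive Lie algebra $\g$ and a nilpotent element $f\in\g$. At the critical level the $W$-algebra $W^{\crit}(\g,f)$ has a large center, the algebra of functions on opers for the Langlands dual Lie algebra \cite{FF,Fr,Ar}. The central character of a simple module is therefore an oper $\chi$ on the punctured disc. The local geometric Langlands program of Frenkel and Gaitsgory \cite{FG} predicts that the modules with this central character are governed by the local system underlying $\chi$. The explicit descriptions of blocks that are available mainly concern regular opers \cite{RY} or highest weight modules \cite{AF}.

Creutzig, Dai and Song \cite{CDS} recently went beyond lower bounded modules. They considered the subregular $W$-algebras of $\mathfrak{sl}_N$ and $\mathfrak{so}_{N+1}$, the latter for even $N$, and divided by the center. Using a critical limit of Feigin--Semikhatov duality, they identified the principal block of weight modules with graded modules over an exterior algebra on $2N$ generators. This block belongs to the single oper $\partial^N$.

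In \cite[\S1.1.2]{CDS} they ask for the other blocks and for modules on which the center acts non-trivially. They name as their overall goal an identification of the weight modules with modules over a degenerate supergroup. At admissible levels, an answer of this kind for $\mathfrak{sl}_2$ is due to Creutzig and Lentner \cite{CLe}.

We solve these problems at the level of abelian categories. The solution holds for all opers, including irregular ones, and it extends from subregular to hook-type nilpotent elements.

\subsection{Hook-type $W$-algebras with arbitrary central character}

Let $m\geq1$. We consider $W=W^{\crit}(\g,f)$ in the following three families.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&\g&\text{Jordan type of }f&H&N&\text{opers}\\ \hline
A&\mathfrak{gl}_{n+m}&(n,1^m),\ n\geq1&GL_m&n+m&\text{all }\chi\\
B&\mathfrak{so}_{2n+2m+1}&(2n+1,1^{2m}),\ n\geq0&SO_{2m}&2n+2m&\chi^*=\chi\\
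C&\mathfrak{sp}_{2n+2m}&(2n,1^{2m}),\ n\geq1&Sp_{2m}&2n+2m+1&\chi^*=-\chi
\end{array}
\]
For the smallest $n$ in types $A$ and $B$, the algebra $W$ is the affine vertex algebra of $\g$. For $m=1$ in these types it is the subregular $W$-algebra.

Put $O=\C[[t]]$ and $K=\C((t))$. An oper is a differential operator
\[
\chi=\partial^N+a_{N-1}\partial^{N-1}+\dots+a_0,\qquad a_j\in K,
\]
subject to the condition in the last column, where $\chi^*$ is the formal adjoint.

The algebra $W$ contains the currents of $\h=\operatorname{Lie}H$. Let $\KL(W)$ be the category of all weak $W$-modules on which $\h[[t]]$ integrates to an algebraic action of $H[[t]]$. We impose no grading, lower bound or finiteness condition. Let $\KL(W)_\chi$ be the full subcategory of modules with central character $\chi$.

Let $E$ be the following representation of $H$ of dimension $2m$. In types $B$ and $C$ it is the defining representation. In type $A$ it is the sum $E_+\oplus E_-$ of the defining representation and its dual, in an order fixed in Section~\ref{sec:oper}. To an oper we attach its space of solutions and its irregularity,
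\[
\Sol(\chi)=\ker(\chi:K\to K),\qquad r(\chi)=\dim\Sol(\chi),\qquad
\irr(\chi)=\max_{0\le j\le N}(j-\ord a_j)-N,
\]
where $a_N=1$. We then set
\[
\n_\chi=\begin{cases}E_+\otimes\Sol(\chi)\oplus E_-\otimes\Sol(\chi^*)&\text{type }A,\\ E\otimes\Sol(\chi)&\text{types }B,C,\end{cases}
\qquad
\varepsilon(\chi)=\begin{cases}(-1)^{\irr(\chi)+r(\chi)}&\text{type }B,\\ 1&\text{types }A,C.\end{cases}
\]
In type $B$ the sign is the parity of the conductor $\irr(\chi)+N-r(\chi)$.

Let $\widetilde H=\mathrm{Spin}_{2m}$ in type $B$, and $\widetilde H=H$ otherwise. A representation of $\widetilde H$ has \emph{sign} $1$ if it factors through $H$, and sign $-1$ if the non-trivial element of $\ker(\widetilde H\to H)$ acts by $-1$. Write $\Rep^\varepsilon(\widetilde H\ltimes\n_\chi)$ for the category of rational representations of sign $\varepsilon$ with a compatible action of the exterior algebra $\bigwedge\n_\chi$. These are representations of the supergroup with even part $\widetilde H$, odd part $\n_\chi$ and vanishing odd bracket.

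\begin{theorem}\label{thm:main}
For each of the three families and for every oper $\chi$ on the punctured disc, there is an equivalence of abelian categories
\[
\KL(W)_\chi\simeq\Rep^{\varepsilon(\chi)}(\widetilde H\ltimes\n_\chi).
\]
\end{theorem}

The space $\n_\chi$ is the odd part of $\mathfrak{gl}_{r|m}$ in type $A$ and of an orthosymplectic superalgebra otherwise. Theorem~\ref{thm:thick} also treats non-semisimple actions of the center. There the odd bracket becomes non-zero and takes central values. That theorem covers every object of finite length in $\KL(W)$.

The pairs $(\g,H)$ underlie the Rankin--Selberg, Bessel and Fourier--Jacobi models of $p$-adic representation theory \cite{GGP}. In that analogy $r(\chi)$ is the order of the pole of a local $L$-factor, and $\varepsilon(\chi)$ plays the role of the root number. The analogy is not used in the proofs.

Theorem~\ref{thm:main} comes from a description of $\KL(W)$ over the whole space of opers. Let $\z$ be the center of $W$, and let $\cL\in\z[\partial]$ be the universal oper. Let $\cF$ be the vertex superalgebra generated over $\z$ by odd fields $\psi^a$, $a\in E$, whose modes $\psi^a[u]=\Res u(t)\psi^a(t)\,dt$, $u\in K$, satisfy
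\begin{equation}\label{eq:ferm}
\bigl[\psi^a[u],\psi^b[v]\bigr]=\langle a,b\rangle\Res v\,(\cL u)\,dt .
\end{equation}
Here $\langle\,,\rangle$ is the invariant pairing. In type $A$ the relation is imposed for $a\in E_+$ and $b\in E_-$, and fields from the same summand anticommute. Let $\cA$ be the extension of the current algebra of $\h$ by the regular representation of $H$, described in Section~\ref{sec:KL}.

\begin{theorem}\label{thm:dual}
\begin{enumerate}
\item There is an isomorphism $W\cong(\cF\otimes\cA)^H$ which is the identity on $\z$ and on the currents of $\h$.
\item The functor $X\mapsto(X\otimes\cA)^H$ is an equivalence from $H$-equivariant $\cF$-modules to $\KL(W)$. It is compatible with the action of the center.
\end{enumerate}
\end{theorem}

\subsubsection{Consequences for representation theory}

\begin{cor}\label{cor:structure}
Let $\chi$ be an oper and $r=r(\chi)$.
\begin{enumerate}
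\item The simple objects $S(\chi,V)$ of $\KL(W)_\chi$ are indexed by the irreducible representations $V$ of $\widetilde H$ of sign $\varepsilon(\chi)$. As $\chi$ varies, they exhaust the simple objects of $\KL(W)$.
\item The category is semisimple if $r=0$, and it is a single block if $r>0$.
\item The projective cover of $S(\chi,V)$ has Loewy length $2mr+1$. Its $j$-th radical layer corresponds to $\bigwedge^j\n_\chi\otimes V$.
\item We have $\Ext^j(S(\chi,V),S(\chi,V'))\cong\Hom_{\widetilde H}(\Sym^j\n_\chi\otimes V,V')$. If $\varepsilon(\chi)=1$, the self-extension algebra of $S(\chi,\C)$ is $\C[\n_\chi]^H$. In type $A$ this is the coordinate ring of the $r\times r$ matrices of rank at most $m$.
\end{enumerate}
\end{cor}

For the algebras of \cite{CDS} we obtain the weight modules of every charge. Let $J$ be their Heisenberg field, of level $-1$. Every object of the weight category of \cite{CDS} is a direct sum of Fock modules for $J$.

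\begin{theorem}\label{thm:sub}
\begin{enumerate}
\item For even $N$ there is a surjection
\[
W^{\crit}(\mathfrak{sl}_N,f_{\sub})\twoheadrightarrow W^{\crit}(\mathfrak{so}_{N+1},f_{\sub}).
\]
Its kernel is generated by the coefficients of $\cL-\cL^*$.
\item Let $\cW$ be $W^{\crit}(\mathfrak{sl}_N,f_{\sub})$ with $N\geq2$, or $W^{\crit}(\mathfrak{so}_{N+1},f_{\sub})$ with $N$ even. Let $\chi$ be a central character and $\mu\in\C$. Consider the $\cW$-modules with central character $\chi$ that are sums of Fock modules with charges in $\mu+\Z$. They form a category equivalent to that of $\Z$-graded modules over
\[
\textstyle\bigwedge(\C^r_{+1}\oplus\C^r_{-1}),\qquad r=\dim\ker(\chi:t^\mu K\to t^\mu K),
\]
where the subscripts are degrees.
\end{enumerate}
\end{theorem}

The surjection in (1) is recorded as an expectation in \cite{CDS}, where it is credited to Linshaw. The block found in \cite{CDS} is the case $\chi=\partial^N$, $\mu=0$ of (2).

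Several earlier results are close to ours. Adamovi\'c \cite{A} constructed simple $\widehat{\mathfrak{sl}}_2$-modules with non-trivial central action from a superalgebra with two odd generators. His realization is the prototype of Theorem~\ref{thm:dual}(1). For $m=1$ in type $A$ it was extended in \cite[\S6.1]{CDS}, and the simple lower bounded modules in that case were classified in \cite{CGL}. Modulo the center, Theorem~\ref{thm:dual}(1) is an orbifold formula of the shape conjectured in \cite[(1.3)]{CDS}. Such a formula sees one oper, whereas our concern is the dependence on $\chi$.

The hook-type dualities at generic level are proved in \cite{CL,CLNS}. Degenerate supergroups describe sheaves on affine Grassmannians in the mirabolic and orthosymplectic Satake equivalences \cite{BFGT,BFT,TY}; see also \cite{BZSV}. Those equivalences concern unramified local systems, and Theorem~\ref{thm:main} can be read as a counterpart with arbitrary ramification.

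The proof has three steps. First, we remove the currents of $\h$ from $W$ and from all its modules (Sections~\ref{sec:KL} and~\ref{sec:rec}). The independence argument used there is modeled on \cite{DM,Mc}. Second, a count in low weights, in the spirit of \cite{CL}, shows that free fermions remain. We identify their operator product with the Feigin--Frenkel oper (Section~\ref{sec:dual}). Third, we reduce the fermions to the radical of the form \eqref{eq:ferm}, extending \cite[\S6.2]{CDS} from $\partial^N$ to all opers (Section~\ref{sec:rep}).

\subsubsection{Open questions and future directions}
\begin{enumerate}
\item We do not address tensor structures. For regular opers one expects the equivalence to be monoidal.
\item The hook-type algebras of $\mathfrak{so}_{2k}$, with $H=SO_{2m+1}$, are not covered. Their Weyl modules can be reducible, so Section~\ref{sec:KL} does not apply.
\item For $m>1$ one would like to replace $H[[t]]$ by an Iwahori subgroup.
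\end{enumerate}

\section{Background}

\subsection{Conventions}
We work over $\C$, and modules are weak modules. Weights refer to a Hamiltonian, which exists at the critical level although there is no conformal vector. In an $H$-equivariant vertex superalgebra or module, the action of $H$ is rational and the parity is the action of $-1\in H$.

\subsection{Hook-type $W$-algebras}\label{sec:hook}
Let $p$ be the size of the distinguished Jordan block, so that $p=n$, $2n+1$, $2n$ in types $A$, $B$, $C$. By \cite{KW}, the algebra $W$ is freely strongly generated by
\begin{itemize}
\item the currents of $\h$;
\item fields $G^a$, $a\in E$, of weight $(p+1)/2$;
\item $H$-invariant fields $w_i$, of weights $1,\dots,n$ in type $A$ and $2,4,\dots,2n$ otherwise.
\end{itemize}
In types $B$ and $C$ we use the Dynkin grading. In type $A$ we use the even good grading with $\g_0=\mathfrak{gl}_1^{\,n-1}\oplus\mathfrak{gl}_{m+1}$. The vertex algebra does not depend on this choice \cite{AKM}. Its Hamiltonian gives the two halves of the $G^a$ weights $n$ and $1$. Except in Lemma~\ref{lem:miura} and its application, we add a multiple of the central charge operator of $H$ to make both weights equal to $(p+1)/2$.

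At the critical level the currents of $\h$ have level $-\frac12\tr_{\g_0\oplus\g_{1/2}}(ab)$ \cite{KW}. As an $\h$-module, $\g_0\oplus\g_{1/2}\cong\g^f$ is the sum of $\h$, $E$ and a trivial module. Hence the level is
\begin{equation}\label{eq:level}
-\tfrac12\tr_{\h}(ab)-(a,b),\qquad (a,b):=\tfrac12\tr_E(ab).
\end{equation}
The standard weights $\epsilon_1,\dots,\epsilon_m$ are orthonormal for $(\,,)$.

\subsection{The center and opers}
By \cite[Theorems 1.1 and 1.2]{Ar}, the center of $W$ is the Feigin--Frenkel center $\z$, the algebra $W$ is free over $\z$, and $W/\z_+W$ is simple. Here $\z_+$ is the augmentation ideal. The differential algebra $\z$ is free on generators of weights $1,\dots,N$ in type $A$, and $2,4,\dots,2n+2m$ otherwise.

The Feigin--Frenkel theorem \cite{FF,Fr} identifies $\z$ with the algebra of differential polynomials in the coefficients of the universal oper $\cL$. Under the Wakimoto realization, $\cL$ becomes the Miura product of first order operators. In type $A$ we normalize signs so that the current $c$ of the identity matrix enters through $\partial\mapsto\partial-c/N$. The other normalization replaces $\cL$ by $(-1)^N\cL^*$.

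Let $W^+$ be the algebra of the same type with $n$ replaced by $n+1$. Denote its center, oper and order by $\z^+$, $\cL^+$ and $N^+$. Let $\pi=\C[u,\partial u,\dots]$ be a commutative vertex algebra with $u$ of weight one.

\begin{lemma}\label{lem:miura}
There is a homomorphism $W^+\to W\otimes\pi$ which is the identity on the currents of $\h$ and preserves the Hamiltonians of the chosen good gradings. It sends $\cL^+$ to $(\partial-u)\cL(\partial+u)$ in types $B$ and $C$. In type $A$ it sends $\cL^+$ to $\cL(\partial+u)$, after possibly replacing both opers by their monic adjoints.
\end{lemma}

\begin{proof}
Remove the first simple root of the Lie algebra of $W^+$. It has degree one, and the remaining Levi subalgebra is $\mathfrak{gl}_1\oplus\g$. In this situation Genra \cite[\S6]{Ge} constructs, at every level, a parabolic induction map to the $W$-algebra of the Levi subalgebra. It is characterized by commuting with the injective Miura maps. This gives the homomorphism and its first two properties.

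By \cite[\S\S4--5]{Ge}, the Miura map followed by the Wakimoto realization of $\g_0$ is the Drinfeld--Sokolov reduction of the Wakimoto realization of the ambient affine algebra. So it sends both $\cL^+$ and $\cL$ to their Miura products. These differ by the stated outer factors.
\end{proof}

\subsection{Free fermions over the center}
Let $L\in\z[\partial]$ be homogeneous of weight $N$, with the symmetry required by $\langle\,,\rangle$. Relation \eqref{eq:ferm}, with $L$ in place of $\cL$, defines a central extension of an odd abelian Lie conformal superalgebra. It therefore defines a vertex superalgebra $\cF_L$ with a PBW basis,
\[
\textstyle\cF_L\cong\z\otimes\bigwedge(E[\partial]),
\]
in which $\psi^a$ has weight $(N+1)/2$. If $L$ is monic of order $N$, then $\cF_L/\z_+\cF_L$ is a generalized free fermion algebra with non-degenerate pairing, and so it is simple. We have $\cF=\cF_{\cL}$.

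\section{The Kazhdan--Lusztig category}\label{sec:KL}

Let $\V$ be the affine vertex algebra of $\h$ at the level \eqref{eq:level}, with its Sugawara vector. Let $\KL$ be the category of $H[[t]]$-integrable $\V$-modules. For an irreducible representation $V_\lambda$ of $H$, the Weyl module $\V_\lambda$ has top $V_\lambda$ in conformal weight
\[
\Delta_\lambda=-\tfrac12(\lambda,\lambda+2\rho).
\]

\begin{lemma}\label{lem:ss}
Every $\V_\lambda$ is simple, and every object of $\KL$ is a direct sum of Weyl modules.
\end{lemma}

\begin{proof}
The center of $\h$ contributes a non-degenerate Heisenberg algebra, so we may work with $[\h,\h]$. We use Jantzen's sum formula for generalized Verma modules; see \cite{GK}. It expresses the sum of the characters of the proper Jantzen filtration terms of $\V_\lambda$ as a sum of virtual Weyl characters with highest weights $s_\beta\cdot\lambda$. Here $\beta=\alpha+j\delta$ runs over the real roots with $j>0$ and $\langle\lambda+\hat\rho,\beta^\vee\rangle\in\Z_{>0}$.

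Put $a=\langle\lambda+\rho,\alpha^\vee\rangle$ and $i=2j/(\alpha,\alpha)$. At our level $\langle\lambda+\hat\rho,\beta^\vee\rangle=a-i$. Since $(\alpha,\alpha)\in\{2,4\}$, the terms belonging to $\alpha$ are indexed by all integers $0<i<a$. The $i$-th term has finite weight $\lambda-(a-i)\alpha$ and depth $i(a-i)(\alpha,\alpha)/2$. The involution $i\mapsto a-i$ preserves the depth and applies the dot action of $s_\alpha$ to the weight. So the terms cancel, and $\V_\lambda$ is simple.

Consequently $\V_\mu$ is also the contragredient of a Weyl module, and is injective as an $H[[t]]$-module. Thus $\Ext^1_{\KL}(\V_\lambda,\V_\mu)=0$. Every finitely generated object of $\KL$ is a quotient of a module with a finite Weyl filtration, so it is semisimple.
\end{proof}

The next algebra is a form of the chiral Hecke algebra of Beilinson and Drinfeld (see \cite{FB}). It has the decomposition of the algebra $\mathrm{FT}[\h,-1]$ proposed in \cite{CDS}. We obtain the property we need from known results on tensor categories.

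\begin{prop}\label{prop:A}
There is an $H$-equivariant vertex superalgebra
\[
\cA=\bigoplus_\lambda V_\lambda^*\otimes\V_\lambda,
\]
with $H$ acting on the first factors, which is a conformal extension of $\V$ and has the following property. Put $\Phi(X)=(X\otimes\cA)^H$. For finite-dimensional $X_1$ and $X_2$, the intertwining operator
\begin{equation}\label{eq:univ}
1\otimes Y_{\cA}:\Phi(X_1)\otimes\Phi(X_2)\longrightarrow\Phi(X_1\otimes X_2)((z))
\end{equation}
exhibits $\Phi(X_1\otimes X_2)$ as the fusion product of $\Phi(X_1)$ and $\Phi(X_2)$.
\end{prop}

\begin{proof}
Let $\cC\subset\KL$ be the subcategory of objects of finite length. The shifted level is negative, so $\cC$ is a braided vertex tensor category \cite{KL,Zh,Hu}. For non-simple $\h$ we take Deligne products with the other simple factor or with Fock modules \cite{Mc2}. The coinvariants of three Weyl modules on $\mathbb P^1$ are the $\h$-coinvariants of their tops. By Lemma~\ref{lem:ss}, $\cC$ is therefore semisimple with the fusion rules of $\Rep H$.

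Contragredients make $\cC$ an r-category. A semisimple braided r-category of moderate growth is rigid \cite{EP}, so $\cC$ is rigid. The twist on $\V_\lambda$ is $(-1)^{(\lambda,\lambda+2\rho)}$. This sign is multiplicative in $\lambda$ and trivial on roots, so the braiding is symmetric.

By Deligne's theorem \cite{De}, $\cC$ is the category of representations of a supergroup in which a fixed element acts as the parity. The supergroup is connected, since $\cC$ has no non-trivial finite tensor subcategory. By semisimplicity it is a product of a reductive group and of factors $OSp(1|2s)$ \cite{We}. Such a factor has the fusion rules of $SO_{2s+1}$ \cite{RS}.

An isomorphism between the Grothendieck semirings of connected reductive groups comes from an isomorphism of the groups \cite{KLV}. As $H$ has no direct factor $SO_{2s+1}$, no orthosymplectic factor occurs. We obtain a monoidal equivalence $\Rep H\simeq\cC$ with $V_\lambda\mapsto\V_\lambda$. It is symmetric after a sign change given by a central element of $H$.

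The image of $\C[H]$ is a supercommutative algebra in the ind-completion of $\cC$. Its multiplication defines a vertex superalgebra $\cA$ \cite{HKL,CKL,CMY}. The Jacobi identity is checked on three summands at a time, so no lower bound on the weights of $\cA$ is needed. The functor $\Phi$ is the monoidal equivalence itself, which gives \eqref{eq:univ}.

It remains to determine the parity. Let $x\in V_\lambda^*\otimes\V_\lambda$ be the product of an extremal vector and the highest weight vector. By \eqref{eq:univ}, $Y(x,z)x$ has a non-zero leading term of order $\Delta_{2\lambda}-2\Delta_\lambda=-(\lambda,\lambda)$. Skew-symmetry shows that $x$ has parity $(\lambda,\lambda)\bmod2$. This is the action of $-1\in H$.
\end{proof}

By Lemma~\ref{lem:ss}, $\Phi$ is an equivalence from rational $H$-modules to $\KL$. We denote its inverse by $M\mapsto M^\flat=\bigoplus_\lambda\Hom_{\V}(\V_\lambda,M)\otimes V_\lambda$.

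\section{Reconstruction and equivalence of categories}\label{sec:rec}

For $M_1,M_2,M_3\in\KL$, a \emph{current operator} is a linear map $M_1\otimes M_2\to M_3((z))$ that satisfies the Jacobi identity with the fields of $\V$. No derivative property is required.

\begin{lemma}\label{lem:factor}
The assignment $y\mapsto y\otimes Y_{\cA}$ is a bijection from $H$-equivariant maps $y:X_1\otimes X_2\to X_3((z))$ to current operators $\Phi(X_1)\otimes\Phi(X_2)\to\Phi(X_3)((z))$.
\end{lemma}

\begin{proof}
We may take $X_1=V_\lambda$, $X_2=V_\mu$ and $X_3=\bigoplus_\nu C_\nu\otimes V_\nu$. The Weyl modules and their contragredients are generated by their tops. By the Jacobi identity, a current operator is therefore determined by its matrix coefficients between tops. These form an element of the finite sum
\[
\bigoplus_\nu\Hom_{\h}(V_\lambda\otimes V_\mu,V_\nu)\otimes C_\nu((z)).
\]
The maps $y$ form the same space. On the $\nu$-th summand, the map that sends $y$ to the top coefficients of $y\otimes Y_{\cA}$ equals $g_\nu\otimes z^{\Delta_\nu-\Delta_\lambda-\Delta_\mu}$, for an endomorphism $g_\nu$ of the finite-dimensional first factor. By \eqref{eq:univ}, $g_\nu$ is injective, hence bijective.
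\end{proof}

Put $\cR=\C[z^{\pm1},w^{\pm1},(z-w)^{-1}]$. Choose bases $\xi^i$, $\eta^j$, $\zeta^k$ of $V_\lambda^*$, $V_\mu^*$, $V_\nu^*$. For $x\in\V_\lambda$, $x'\in\V_\mu$, $x''\in\V_\nu$ and a homogeneous functional $\ell$ on $\cA$, consider the rational functions
\begin{equation}\label{eq:phi}
\phi_{ijk}=\bigl\langle\ell,\,Y(\xi^i\otimes x,z)Y(\eta^j\otimes x',w)(\zeta^k\otimes x'')\bigr\rangle\in\cR .
\end{equation}

\begin{lemma}\label{lem:span}
As $x,x',x'',\ell$ vary, the vectors $(\phi_{ijk})$ generate $\cR\otimes V_\lambda\otimes V_\mu\otimes V_\nu$ over $\cR$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:inj}
\sum_iY(\xi^i\otimes x,z)v_i=0\ \text{ for all }x\in\V_\lambda\quad\Longrightarrow\quad v_i=0\ \text{ for all }i,
\end{equation}
where $v_i\in\cA$. The tuples $(v_i)$ satisfying the hypothesis form a $\V$-submodule of $V_\lambda^*\otimes\cA$. If it is non-zero, it contains $c\otimes\V_\kappa$ for some weight $\kappa$ and some non-zero $c\in V_\lambda^*\otimes V_\kappa^*$. The matrix coefficient map of $c$ is a non-zero morphism $\Phi(V_\lambda\otimes V_\kappa)\to\Phi(\C[H])=\cA$. Its composition with \eqref{eq:univ} is non-zero, which is a contradiction.

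The span of the vectors $(\phi_{ijk})$ is stable under $\partial_z$ and $\partial_w$, because translation on $\cA$ acts on the Weyl modules. Now $\cR$ is a simple module over its ring of differential operators, with only scalar endomorphisms. So the span is $\cR\otimes U$ for a subspace $U$. If $U$ were proper, there would be constants $c_{ijk}$, not all zero, with $\sum c_{ijk}\phi_{ijk}=0$ for all choices. Apply \eqref{eq:inj} to each coefficient of a power of $w$, and then apply it once more. This gives $c_{ijk}=0$.
\end{proof}

\begin{theorem}\label{thm:rec}
Let $B\supset\V$ be a vertex algebra that lies in $\KL$ as a $\V$-module.
\begin{enumerate}
\item There is a unique $H$-equivariant vertex superalgebra structure on $B^\flat$ for which $B=(B^\flat\otimes\cA)^H$ as vertex algebras. It is functorial for homomorphisms that are the identity on $\V$.
\item The functor $\Phi$ is an equivalence from $H$-equivariant $B^\flat$-modules to the $B$-modules that lie in $\KL$.
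\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be a $B$-module in $\KL$ and put $X=M^\flat$. Lemma~\ref{lem:factor} gives unique equivariant maps $Y^\flat$ and $y$ with
\[
Y_B=Y^\flat\otimes Y_{\cA},\qquad Y_M=y\otimes Y_{\cA}.
\]
The vacuum and creation axioms for $Y^\flat$ and $y$ follow at once. We prove the Jacobi identity.

Consider the $\cR$-module
\[
\cT=X((z))((w))\oplus X((w))((z))\oplus X((w))((z-w)).
\]
Let $\cT_0$ be the submodule of triples which are the three expansions of one element of $X[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]$. The Jacobi identity for $a,b\in B^\flat$ and $e\in X$ says that the class $\tau(a,b,e)\in\cT/\cT_0$ of
\[
\bigl(y(a,z)y(b,w)e,\ \pm y(b,w)y(a,z)e,\ y(Y^\flat(a,z-w)b,w)e\bigr)
\]
vanishes.

Fix copies of $V_\lambda$ and $V_\mu$ in $B^\flat$ and of $V_\nu$ in $X$. Let $a_i$, $b_j$, $e_k$ be their bases dual to $\xi^i$, $\eta^j$, $\zeta^k$. Write the Jacobi identity of $M$ for the three vectors
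\[
\sum_ia_i\otimes\xi^i\otimes x,\qquad\sum_jb_j\otimes\eta^j\otimes x',\qquad\sum_ke_k\otimes\zeta^k\otimes x'',
\]
and apply $1\otimes\ell$. The three factors coming from $\cA$ are the three expansions of \eqref{eq:phi}. The parity signs do not depend on $i,j,k$. Therefore
\[
\sum_{i,j,k}\phi_{ijk}\,\tau(a_i,b_j,e_k)=0 .
\]
By Lemma~\ref{lem:span}, every $\tau(a_i,b_j,e_k)$ vanishes.

Taking $M=B$ shows that $B^\flat$ is a vertex superalgebra. For general $M$ it shows that $M^\flat$ is a $B^\flat$-module. Conversely, $\Phi(X)$ is a $B$-module for every equivariant $B^\flat$-module $X$. Finally, every $\V$-linear map is $\Phi(g)$ for a unique $H$-linear map $g$. By the uniqueness in Lemma~\ref{lem:factor}, $\Phi(g)$ commutes with the vertex operators exactly when $g$ does. This proves (2) and the functoriality in (1).
\end{proof}

Suppose $B$ has a Hamiltonian for which the currents have weight one. Subtracting the Sugawara operator $L_0$ gives a Hamiltonian on $B^\flat$. Thus a copy of $\V_\lambda$ in $B$ whose top has weight $d$ gives a copy of $V_\lambda$ in $B^\flat$ of weight $d-\Delta_\lambda$. The commutant of $\V$ in $B$ is $(B^\flat)^H$.

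\section{Duality over the center}\label{sec:dual}

\subsection{The free field algebra}
We apply Theorem~\ref{thm:rec} to $B=W$. We have $\ch\V_\lambda=q^{\Delta_\lambda}\ch V_\lambda\cdot\ch\V$. So the PBW theorem shows that the tops of the Weyl modules in $W$, graded by their weight in $W$, have the same character as the $H$-module
\begin{equation}\label{eq:P}
P=\C[\partial^jw_i]\otimes\Sym(E[\partial]).
\end{equation}
Here $E$ has weight $(p+1)/2$. On the constituents of $E$ we have $-2\Delta_\lambda=m$, $2m-1$, $2m+1$ in types $A$, $B$, $C$. In each case this equals $N-p$. Hence the lowest copy of $E$ in $P$ gives odd fields $\psi^a\in W^\flat$ of weight $(N+1)/2$.

\begin{lemma}\label{lem:low}
\begin{enumerate}
\item The algebras $(W^\flat)^H$ and $\z$ agree in weights at most $N$.
\item A non-trivial constituent of $E\otimes E$ occurs in $W^\flat$ only in weights at least $N+1$.
\end{enumerate}
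\end{lemma}

\begin{proof}
(1) By Weyl's first fundamental theorem, $\Sym(E[\partial])^H$ is generated by the pairings $\langle\partial^iG,\partial^jG\rangle$, together with determinants in type $B$. A determinant has weight at least $m(p+1)+m(2m-1)=m(N+1)$, so it plays no role here. In types $A$, $B$, $C$ the pairings have the characters
\[
\frac{q^{p+1}}{(1-q)^2},\qquad\frac{q^{p+1}}{(1-q)(1-q^2)},\qquad\frac{q^{p+2}}{(1-q)(1-q^2)} .
\]
These are the characters of the derivatives of fields of weights $n+1,n+2,\dots$ in type $A$, and $2n+2,2n+4,\dots$ otherwise. Together with the $w_i$, and up to weight $N$, these weights are exactly those of the generators of $\z$. So $\dim P^H_d\le\dim\z_d$ for $d\le N$. Since $\z\subset(W^\flat)^H$, equality follows.

(2) Let $V_\lambda$ be such a constituent. Since $-1$ acts trivially on it, it requires at least two factors from $E[\partial]$ in \eqref{eq:P}. If $\lambda$ has the form $\pm2\epsilon_i$, then $-\Delta_\lambda=N-p+1$. If $V_\lambda$ is the adjoint representation in type $A$, then $-\Delta_\lambda=N-p$. In both cases the weight in $P$ is at least $p+1$.

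In the remaining cases $-\Delta_\lambda=N-p-1$, and $V_\lambda$ does not occur in $\Sym^2E$. Its weight in $P$ is then at least $p+2$. In all cases the weight in $W^\flat$ is at least $N+1$.
\end{proof}

Let $z_{\mathrm{top}}$ be the generator of $\z$ of largest weight. This weight is $N$ in types $A$ and $B$, and $N-1$ in type $C$.

\begin{prop}\label{prop:free}
There is a homogeneous monic operator $L\in\z[\partial]$ of order $N$ with $W^\flat\cong\cF_L$. Its constant term involves $z_{\mathrm{top}}$ or its derivative.
\end{prop}

\begin{proof}
The singular terms in the operator product of $\psi^a$ and $\psi^b$ have weight at most $N$. By Lemma~\ref{lem:low} they lie in $\z$. By invariance they have the form \eqref{eq:ferm} for a homogeneous operator $L$ of order at most $N$. For $H=SO_2$ we treat $E$ as $E_+\oplus E_-$ at this stage, so that no symmetry of $L$ is claimed yet. We obtain a homomorphism $\cF_L\to W^\flat$.

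We claim that $\Phi$ of its image contains all the strong generators of $W$. It contains the currents. By \eqref{eq:P}, the tops on which $-1$ acts non-trivially have weight at least $(p+1)/2$, and those of exactly this weight correspond to the $\psi^a$. So it contains the $G^a$. The tops fixed by $-1$ and of weight at most $p$ are $H$-invariant, so they lie in $\z$. Hence $w_i\in\z\otimes\V$, and $w_i$ involves only generators of $\z$ of weight at most $p$. This proves the claim, and so $\cF_L\to W^\flat$ is surjective.

Suppose the coefficient of $\partial^N$ in $L$ is zero. Then $W^\flat/\z_+W^\flat$ is supercommutative, and the $\psi^a$ generate a non-zero proper $H$-stable ideal in it. Applying $\Phi$ contradicts the simplicity of $W/\z_+W$. So we can rescale the $\psi^a$ to make $L$ monic.

The surjection is now an isomorphism modulo $\z_+$, because $\cF_L/\z_+\cF_L$ is simple. Each multiplicity space of $W^\flat$ is a summand of the free graded $\z$-module $W$, so $W^\flat$ is free over $\z$. The graded Nakayama lemma shows that the surjection is injective.

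Finally, suppose $L$ does not involve $z_{\mathrm{top}}$. Then the other generators of $\z$ and the $\psi^a$ generate a proper subalgebra of $W^\flat$. Since $z_{\mathrm{top}}$ has weight larger than $p$, this contradicts the claim above. In types $A$ and $B$, the generator $z_{\mathrm{top}}$ can only occur in the constant term. In type $C$ we have $L^*=-L$, so it occurs as a non-zero multiple of $z_{\mathrm{top}}\partial+\frac12z_{\mathrm{top}}'$.
\end{proof}

\subsection{Identification of the oper}\label{sec:oper}

\begin{prop}\label{prop:oper}
We have $L=\cL$, for a suitable order of $E_+$ and $E_-$ in type $A$.
\end{prop}

\begin{proof}
Let $L^+$ be the operator of Proposition~\ref{prop:free} for $W^+$. By Theorem~\ref{thm:rec}, the map of Lemma~\ref{lem:miura} induces a graded equivariant homomorphism $\cF_{L^+}\to\cF_L\otimes\pi$.

In types $B$ and $C$, the fermions of the source have weight one more than those of the target. In type $A$ this holds for one half of them, while the other half has equal weights. Monomials that are cubic in the fermions have too large a weight to occur. So each fermion is sent to $D\psi^a$, where $D$ has order at most one, and order zero for one half in type $A$.

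Substitute into \eqref{eq:ferm} and use that both operators are monic. In type $A$, interchange $E_+$ and $E_-$ if necessary; this replaces $L$ and $L^+$ by their monic adjoints. We obtain
\begin{equation}\label{eq:fact}
L^+=L(\partial+v)\quad\text{in type }A,\qquad L^+=(\partial+v')L(\partial+v)\quad\text{in types }B,C,
\end{equation}
with $v,v'\in\z\otimes\pi$ of weight one.

In type $A$, choose the adjoints in Lemma~\ref{lem:miura} so that $\cL^+=\cL(\partial+u)$, and let $\sigma\in\z^+$ be the subleading coefficient of $\cL^+$. Then $u$ and $\sigma$ span the weight one space. In types $B$ and $C$ put $\sigma=0$; there $u$ spans this space. So in all types $v=\alpha u+\beta\sigma$ for constants $\alpha,\beta$.

Let $\chi$ be an oper of order $N^+$ with coefficients in $O$, and let $L^+_\chi$ be the specialization of $L^+$ at $\chi$. Call a solution $y\in O$ of $\chi$ \emph{admissible} if $y(0)\neq0$ and, in type $C$, if $y$ is isotropic for the quadratic form on the solution space. Admissible solutions span the solution space.

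For admissible $y$ and $u=-y'/y$, the operator $\chi$ factors as in Lemma~\ref{lem:miura}. In type $A$ this is division with remainder. In type $B$, the operator $y\chi y$ has the form $\sum_k\partial^kb_k\partial^k$ and kills $1$, so $b_0=0$. In type $C$ it has the form $\sum_k\partial^k(b_k\partial+\partial b_k)\partial^k$. Here $b_0$ is a constant proportional to the norm of $y$, so again $b_0=0$. By \eqref{eq:fact},
\begin{equation}\label{eq:sol}
L^+_\chi(y^\alpha\omega^\beta)=0,\qquad\text{where }\omega'/\omega=-\sigma(\chi).
\end{equation}

Take $\chi=\partial^{N^+}$, so that $L^+_\chi=\partial^{N^+}$ and $\omega=1$. The solution $y=1+t^k$ is admissible for $k=N^+-1$ in types $A$ and $B$, and for $k=N^+-2$ in type $C$. In each case $2k\geq N^+$. By \eqref{eq:sol}, the coefficient of $t^{2k}$ in $y^\alpha$ vanishes. Hence $\alpha\in\{0,1\}$.

Suppose $\alpha=0$. Then $L^+=Q(\partial+\beta\sigma)$, and division shows that $Q$ has coefficients in $\z^+$. In type $A$ these have weight less than $N^+$, so the constant term of $L^+$ does not involve the top generator of $\z^+$. In types $B$ and $C$ the constant term is zero. Both contradict Proposition~\ref{prop:free}. Therefore $\alpha=1$.

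Now \eqref{eq:sol} shows that $L^+_\chi$ and $\omega^\beta\chi\,\omega^{-\beta}$ have the same solutions, so they are equal. As $\chi$ was arbitrary, $L^+$ is obtained from $\cL^+$ by the substitution $\partial\mapsto\partial+\beta\sigma$.

In type $A$ we cancel the right factor in \eqref{eq:fact}, and find that $L$ is obtained from $\cL$ by the same substitution. But $L$ does not involve $u$, while $\sigma$ does. So $\beta=0$ and $L=\cL$.

In types $B$ and $C$ we have $L^+=\cL^+$ and $v=u$. Comparing subleading coefficients gives $v'=-u$. Cancelling both outer factors gives $L=\cL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Combine Theorem~\ref{thm:rec} with Propositions~\ref{prop:free} and~\ref{prop:oper}. The center acts on $(X\otimes\cA)^H$ through $X$, since it lies in $\cF^H\otimes1$.
\end{proof}

\section{Representation-theoretic correspondence}\label{sec:rep}

\subsection{The quadratic form of an oper}
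Fix an oper $\chi$, and put $r=r(\chi)$ and $\nu=N+\irr(\chi)$. Let $Q_\chi$ be the symmetric bilinear form on $E\otimes K$ given by the right side of \eqref{eq:ferm} at $\chi$. An $\cF$-module with central character $\chi$ is the same as a smooth module over the Clifford algebra of $Q_\chi$. Here \emph{smooth} means that each vector is killed by $E\otimes t^kO$ for some $k$.

\begin{lemma}\label{lem:fock}
The radical of $Q_\chi$ is $\n_\chi$, and it has dimension $2mr$. It has a closed $H$-stable complement $U$, and $Q_\chi$ identifies $U$ with its continuous dual.

Every smooth module over the Clifford algebra of $U$ is a multiple of one simple module $\bS_\chi$. This module has a compatible action of $\widetilde H$ of sign $\varepsilon(\chi)$, and a grading involution that commutes with $\widetilde H$.
\end{lemma}

\begin{proof}
By the definition of $\nu$, there is a non-zero polynomial $\theta$ with
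\[
\chi(t^j)\in\theta(j)t^{j-\nu}+t^{j-\nu+1}O .
\]
For $k\gg0$, the operator $\chi$ therefore induces bijections
\[
t^kO\to t^{k-\nu}O,\qquad K/t^{-k}O\to K/t^{-k-\nu}O .
\]
So its kernel and cokernel on $K$ are those of a linear map between two spaces of dimension $2k$. The same holds for $\chi^*$, with the same $\nu$. The residue pairing identifies $\Sol(\chi^*)$ with the dual of the cokernel of $\chi$, so $\dim\Sol(\chi^*)=r$.

It follows that the radical is $\n_\chi$, of dimension $2mr$, and that the form on the quotient is perfect. The subspace $\Lambda=E\otimes t^kO$ is isotropic and meets $\n_\chi$ trivially. Choose an $H$-stable complement $U$ of $\n_\chi$ that contains $\Lambda$.

We have $\Lambda^\perp=E\otimes t^{\nu-k}O$. Hence
\[
\overline U=(\Lambda^\perp\cap U)/\Lambda\cong\Lambda^\perp/(\Lambda+\n_\chi)
\]
is a non-degenerate quadratic space of even dimension $2m(2k-\nu-r)$. Taking $\Lambda$-invariants is an equivalence from smooth modules over the Clifford algebra of $U$ to modules over that of $\overline U$. This is the usual Fock space argument, and the inverse functor is induction. So $\bS_\chi$ is induced from the spinor module of $\overline U$, and it inherits the grading of that module.

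In type $A$ we have $\overline U=E_+\otimes D\oplus E_-\otimes D^*$ for some space $D$. In type $C$ we have $\overline U=E\otimes D$ with $D$ symplectic. In both cases there is an $H$-stable Lagrangian, so $H$ acts on the spinor module.

In type $B$ we have $\overline U=E\otimes D$ with $D$ orthogonal of dimension $2k-\nu-r$. The spinor module is then a tensor product of $\dim D$ spinor modules of $E$. Its sign is $(-1)^{\nu+r}$. This equals $\varepsilon(\chi)$ because $N$ is even.
\end{proof}

\subsection{Blocks}
We allow the center to act non-semisimply from the start. A \emph{thickening} of $\chi$ is an oper $\chi_R$ with coefficients in $R((t))$, subject to three conditions: $R$ is a finite-dimensional local algebra, $\chi_R$ reduces to $\chi$, and the Laurent coefficients of $\chi_R$ generate $R$. Let $\KL(W)_{\chi_R}$ consist of the modules on which the central modes act through $R$ as prescribed by $\chi_R$.

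A module of finite length has a finite-dimensional endomorphism algebra, and the central modes of large index act on it by zero. So every object of finite length in $\KL(W)$ is a direct sum of objects of such categories.

\begin{theorem}\label{thm:thick}
Let $\chi_R$ be a thickening of $\chi$. There is an $H$-invariant symmetric form $x_R$ on $\n_\chi$, with values in the maximal ideal of $R$, for which the following holds. The category $\KL(W)_{\chi_R}$ is equivalent to the category of $\widetilde H$-equivariant modules of sign $\varepsilon(\chi)$ over the $R$-algebra generated by $\n_\chi$ with the relations
\[
ab+ba=x_R(a,b),\qquad a,b\in\n_\chi .
\]
The form $x_R$ is the restriction of $Q_{\chi_R}$ to the orthogonal complement of $U\otimes R$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dual}, the category consists of the $H$-equivariant smooth modules over the Clifford algebra of the $R$-valued form $Q_{\chi_R}$ on $E\otimes R((t))$.

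The form $Q_\chi$ is perfect on $U$. So on $U\otimes R$ we can write $Q_{\chi_R}(a,b)=Q_\chi((1+\vartheta)a,b)$, where $\vartheta$ is continuous, nilpotent, self-adjoint and $H$-equivariant. Then $(1+\vartheta)^{-1/2}$ is a continuous equivariant isometry from $(U\otimes R,Q_\chi)$ to $(U\otimes R,Q_{\chi_R})$.

In particular $Q_{\chi_R}$ is perfect on $U\otimes R$. Its orthogonal complement therefore projects isomorphically onto $\n_\chi\otimes R$. The induced form $x_R$ vanishes modulo the maximal ideal.

Thus the Clifford algebra is the graded tensor product of the Clifford algebra of $(U,Q_\chi)$ and the algebra in the statement. By Lemma~\ref{lem:fock}, a smooth module is uniquely of the form $\bS_\chi\otimes Y$. Here $Y$ is a module over the second factor, whose generators act on the product through the grading involution of $\bS_\chi$. Compatible actions of $H$ on $\bS_\chi\otimes Y$ correspond to compatible actions of $\widetilde H$ on $Y$ of sign $\varepsilon(\chi)$.
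\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R=\C$ in Theorem~\ref{thm:thick}. Then $x_R=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
The augmentation ideal of $\bigwedge\n_\chi$ is nilpotent. So the simple objects of $\Rep^{\varepsilon}(\widetilde H\ltimes\n_\chi)$ are the irreducible representations $V$ of sign $\varepsilon$, with $\n_\chi$ acting by zero. A simple $W$-module has countable dimension, so it has a central character by Schur's lemma. This proves (1).

The projective cover of $V$ is $\bigwedge\n_\chi\otimes V$, and $\dim\n_\chi=2mr$. This gives (3).

The Koszul resolution of $V$ has terms $\bigwedge\n_\chi\otimes\Sym^j\n_\chi\otimes V$. It gives the formula for the extension groups. It also identifies the Yoneda algebra of the trivial module with $\Sym(\n_\chi^*)^H$. In type $A$, the fundamental theorems of invariant theory for $GL_m$ identify this with the stated coordinate ring. This proves (4).

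If $r=0$, the category is semisimple. If $r>0$, then $V$ and $V'$ have a non-split extension whenever $V'$ occurs in $E\otimes V$. The representation $E$ of $H$ is faithful and self-dual, so these extensions connect all irreducible representations of a given sign. This proves (2).
\end{proof}

\begin{remark}
The construction gives the simple modules and their branching rules explicitly:
\[
S(\chi,V)=(\bS_\chi\otimes V\otimes\cA)^H=\bigoplus_\lambda\Hom_H(V_\lambda,\bS_\chi\otimes V)\otimes\V_\lambda .
\]
For the affine vertex algebras in our list, this classifies the simple critical level Harish-Chandra modules of the pairs $(\widehat{\mathfrak{gl}}_{m+1},GL_m[[t]])$ and $(\widehat{\mathfrak{so}}_{2m+1},SO_{2m}[[t]])$.
\end{remark}

\subsection{The subregular algebras}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
(1) Take $m=1$ in types $A$ and $B$, with the same even $N$. Then $GL_1=SO_2$, with the same representation $E$ and the same level. In both cases $\cA$ is the lattice vertex superalgebra of $\sqrt{-1}\,\Z$.

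By \eqref{eq:ferm}, the algebra $\cF$ of type $B$ is the quotient of the algebra $\cF$ of type $A$ by the coefficients of $\cL-\cL^*$. Apply the exact functor $\Phi$ and Theorem~\ref{thm:dual}(1). We obtain a surjection from $W^{\crit}(\mathfrak{gl}_N,f_{\sub})$ whose kernel is generated by these coefficients. They include a non-zero multiple of $c$. The quotient of $W^{\crit}(\mathfrak{gl}_N,f_{\sub})$ by $c$ is $W^{\crit}(\mathfrak{sl}_N,f_{\sub})$, which proves (1).

(2) By (1), it suffices to treat $\cW=W^{\crit}(\mathfrak{sl}_N,f_{\sub})$. We have
\[
W^{\crit}(\mathfrak{gl}_N,f_{\sub})=\cW\otimes\C[c,\partial c,\dots],
\]
and the current of $\h=\mathfrak{gl}_1$ is $J+c/N$. Extend a $\cW$-module to this algebra by letting $c(t)$ act as $-N\mu/t$.

The extension lies in $\KL(W)$ exactly when $J_0$ is semisimple with eigenvalues in $\mu+\Z$ and the positive modes of $J$ act locally nilpotently. This is the Fock condition in the statement. The central character of the extension is obtained from $\chi$ by $\partial\mapsto\partial+\mu/t$, so it equals $t^{-\mu}\chi\,t^\mu$. The solutions of this operator in $K$ correspond to the solutions of $\chi$ in $t^\mu K$. Now apply Theorem~\ref{thm:main} with $H=GL_1$.
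\end{proof}

\end{document}
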